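\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\modu}{\operatorname{mod}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\tm}{\tau_{[m]}}
\def\k{\mathbf{k}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
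\def\HH{\mathsf{H}}
\def\II{\mathbf{I}}
\def\PP{\mathbf{P}}
\def\RR{\mathbf{R}}
\def\pp{\mathbf{p}}

\title[The tilting bijections for extended module categories]
{A short proof of the tilting bijections for extended module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{extended module category, $s$-torsion pair, $\tau$-tilting,
silting complex, approximation}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhou's bijections between
$\tm$-tilting pairs, functorially finite $s$-torsion pairs and $(m+1)$-term
silting complexes over a finite-dimensional algebra. Writing the associated
aisle in two ways as an extension product of subcategories, we obtain both
directions of the correspondence between torsion pairs and silting complexes
from two elementary lemmas on approximations.
\end{abstract}

\maketitle

\section*{Introduction}

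Adachi, Iyama and Reiten \cite{AIR} proved that three classes of objects
attached to a finite-dimensional algebra $A$ are in bijection: support
$\tau$-tilting modules, functorially finite torsion pairs, and $2$-term
silting complexes. To reach longer silting complexes, one replaces $\modu A$
by the $m$-extended module category
\[
\M=m\text{-}\modu A=\D^{\leq0}\cap\D^{\geq-(m-1)}\subseteq\D=D^b(\modu A).
\]
Gupta \cite{G} matched $(m+1)$-term silting complexes with torsion pairs in
$\M$. Zhou \cite{Z} then defined $\tm$-tilting pairs and proved the following
theorem, in which $\pp_m(X)$ is the minimal projective presentation of $X$,
$\nu$ is the Nakayama functor, and $\HH$ is truncation to the degrees
$[-(m-1),0]$.

\begin{theorem}[{\cite[Theorem~4.7]{Z}}; Theorem~\ref{thm:main} below]
\label{thm:intro}
The following sets are in bijection:
\begin{enumerate}
\item the isoclasses of basic $\tm$-tilting pairs $(X,Q)$ in $\M$;
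\item the functorially finite $s$-torsion pairs $(\T,\F)$ in $\M$;
\item the isoclasses of basic $(m+1)$-term silting complexes $\PP$ in
$K^b(\proj A)$.
\end{enumerate}
Corresponding elements satisfy $\PP\cong\pp_m(X)\oplus Q[m]$ and
\[
\T=\Fac_m(X)=\Fac_m(\HH\PP),\qquad
\F=X^{\perp_{\leq0}}=\Sub_m(\HH(\nu\PP[-1])).
\]
\end{theorem}

The hard part is the bijection between (2) and (3). In \cite{Z} it is quoted
from \cite{G}, and the $t$-structure of a silting complex \cite{KY} and the
interval theorem for $s$-torsion pairs \cite{AET} are used as well. Gupta's
proof goes through cotorsion pairs in the category of $(m+1)$-term complexes.
It identifies a quotient of that category with $\M$ and transports
conflations, approximations and heredity between the two. Huang and Zhang
\cite{HZ} take this route in a more general setting, relying on the
correspondence between silting subcategories and bounded co-$t$-structures.
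Wei and Zhou \cite{WZ} generalize the bijection between (1) and (3).

Our proof stays inside $\D$. It compares two kinds of products,
\[
\add\PP*\add\PP[1]*\cdots*\add\PP[m-1]*\D^{\leq-m}
\qquad\text{and}\qquad
\D^{\leq-m}*\T .
\]
The point is that $\D^{\leq-m}$ has approximations on \emph{both} sides: right
ones by canonical truncation and left ones by stupid truncation. Since
approximations pass to products, the first product is functorially finite,
and Wakamatsu's lemma gives the torsion pair of $\PP$. For the same reason
the second product is covariantly finite, and Wakamatsu's lemma, applied $m$
times starting from $A$, gives the silting complex of $\T$. No cotorsion
pairs, quotient categories or classification theorems are needed, and the
only $t$-structure used is the standard one. The same observation extends
Smal\o's criterion \cite{S} for functorial finiteness to all $m$; compare
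\cite[Remark~2.16]{Z}.

\begin{theorem}[Corollary~\ref{cor:smalo}]
An $s$-torsion pair $(\T,\F)$ in $\M$ is functorially finite if and only if
$\T=\Fac_m(X)$ for some $X\in\M$.
\end{theorem}

The individual tools are known, and our contribution is the shortcut just
described. The lemma on products is due to Chen \cite{C}, after Gentle and
Todorov. The triangulated Wakamatsu lemma is \cite[Proposition~2.3]{IY}; see
also \cite{KV}. Coresolving $A$ by minimal approximations is the method of
Auslander and Reiten \cite{AR}, adapted to complexes in \cite{W,AI}. The
passage between subcategories of $\M$ and suspended subcategories of $\D$
appears in \cite{AET,GZ}. For the comparison of (1) and (3) we shorten the
argument of \cite{Z} and keep its main idea. We prove everything we use,
apart from the standard facts listed below.

Section~\ref{sec:approx} contains the two lemmas on approximations.
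Section~\ref{sec:int} relates $s$-torsion pairs to subcategories of $\D$, and
Section~\ref{sec:silt} relates these to silting complexes.
Section~\ref{sec:tau} brings in $\tm$-tilting pairs and finishes the proof.

\subsection*{Convention}

We fix an integer $m\geq1$ and a finite-dimensional algebra $A$ over an
arbitrary field $\k$. Modules are finitely generated right modules.
Subcategories are full, additive and closed under isomorphisms.

In a triangulated category, $\X*\Y$ consists of the objects $Z$ that admit a
triangle $X\to Z\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$. This product is
associative. We write $\X^\perp=\{Z\mid\Hom(\X,Z)=0\}$, define ${}^\perp\X$
dually, and abbreviate
\[
\langle X\rangle_n=\add X*\add X[1]*\cdots*\add X[n-1]\qquad(n\geq1).
\]
A right $\X$-approximation of $Z$ is a map $f\colon X\to Z$, with $X\in\X$,
through which all maps from $\X$ to $Z$ factor. It is minimal if $fg=f$
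forces $g$ to be invertible. If every object has a right $\X$-approximation,
$\X$ is contravariantly finite. The dual notions are left approximation and
covariantly finite, and functorially finite means both.

We use the following standard facts about $\D=D^b(\modu A)$; see \cite{H}.
It is Hom-finite and Krull--Schmidt. Hence $\add X$ is functorially finite
for each $X$, and an approximation by a subcategory closed under summands can
be chosen minimal. Each $Y\in\D$ has a minimal projective resolution $\pp Y$,
and every right bounded projective resolution of $Y$ is the direct sum of
$\pp Y$ and a contractible complex. With $D=\Hom_\k(-,\k)$ and
$\nu=D\Hom_A(-,A)$, we have
\begin{equation}\label{eq:nak}
\Hom(Y,\nu\PP)\cong D\Hom(\PP,Y)\qquad(\PP\in K^b(\proj A),\ Y\in\D).
\end{equation}
The standard $t$-structure is $(\D^{\leq0},\D^{\geq0})$. Canonical
truncations are written $\sigma^{\leq n},\sigma^{\geq n}$, and stupid ones
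$\sigma_{\leq n},\sigma_{\geq n}$.

\section{Approximations in triangulated categories}\label{sec:approx}

Let $\C$ be a triangulated category. In each lemma we prove the contravariant
statement; the covariant one follows by passing to $\C^{\mathrm{op}}$.

\begin{lemma}[\cite{C}]\label{lem:prod}
If $\X$ and $\Y$ are contravariantly (resp.\ covariantly) finite in $\C$,
then so is $\X*\Y$.
\end{lemma}

\begin{proof}
Given $Z\in\C$, form triangles
\[
X\to Z\xrightarrow{u}Z'\to X[1],\quad
Y\to Z'\xrightarrow{v}Z''\to Y[1],\quad
E\xrightarrow{e}Z\xrightarrow{vu}Z''\to E[1],
\]
where $X\to Z$ is a right $\X$-approximation and $Y\to Z'$ is a right
$\Y$-approximation. The octahedral axiom gives $E\in\X*\Y$. Now take a
triangle $X_1\to E_1\to Y_1\to X_1[1]$ with $X_1\in\X$, $Y_1\in\Y$, and a map
$g\colon E_1\to Z$. Since $u$ annihilates all maps from $\X$, the map $ug$
factors through $Y_1$. Since $v$ annihilates all maps from $\Y$, we get
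$vug=0$. So $g$ factors through $e$.
\end{proof}

\begin{lemma}[Wakamatsu's lemma, \cite{IY}]\label{lem:wak}
Let $\C$ be Krull--Schmidt, and let $\U\subseteq\C$ be closed under
extensions and summands. If $\U$ is contravariantly finite, then
$\C=\U*\U^\perp$. If $\U$ is covariantly finite, then $\C={}^\perp\U*\U$.
\end{lemma}

\begin{proof}
Complete a minimal right $\U$-approximation $f$ of $Y$ to a triangle
$U\xrightarrow{f}Y\xrightarrow{g}Z\xrightarrow{h}U[1]$. Let $a\colon U'\to Z$
with $U'\in\U$, and form a triangle
$U\xrightarrow{i}E\to U'\xrightarrow{ha}U[1]$. As $f[1]\circ ha=0$, we can
write $f=ei$ with $e\colon E\to Y$. As $E\in\U$, we can write $e=fr$. By
minimality $ri$ is invertible, so $ha=0$. Thus $a=gb$ for some
$b\colon U'\to Y$. This $b$ factors through $f$, whence $a=0$. So
$Z\in\U^\perp$.
\end{proof}

\section{Torsion pairs and intermediate subcategories}\label{sec:int}

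Put $\M=\D^{\leq0}\cap\D^{\geq-(m-1)}$ and
$\HH=\sigma^{\geq-(m-1)}\sigma^{\leq0}\colon\D\to\M$. For $Y\in\D^{\leq0}$,
the triangle $\sigma^{\leq-m}Y\to Y\to\HH Y\to(\sigma^{\leq-m}Y)[1]$ shows
that
\begin{gather}
Y\in\D^{\leq-m}*\add\HH Y,\qquad \HH Y\in\add Y*\D^{\leq-m-1},
\label{eq:trunc}\\
\Hom(\HH Y,Z)\xrightarrow{\ \sim\ }\Hom(Y,Z)\qquad
\text{for all }Z\in\D^{\geq-(m-1)}.\label{eq:adj}
\end{gather}

\begin{lemma}\label{lem:std}
Each $\D^{\leq n}$ is functorially finite in $\D$, and $\M$ is covariantly
finite in $\D$.
\end{lemma}

\begin{proof}
Let $Y\in\D$. The map $\sigma^{\leq n}Y\to Y$ is a right
$\D^{\leq n}$-approximation. The map $Y\to\sigma_{\leq n}\pp Y$ is a left
one: its cocone $\sigma_{\geq n+1}\pp Y$ is a bounded complex of projectives
in degrees $>n$, and so lies in ${}^\perp\D^{\leq n}$. If $Y\to Y'$ is a left
$\D^{\leq0}$-approximation, then $Y\to Y'\to\HH Y'$ is a left
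$\M$-approximation by \eqref{eq:adj}.
\end{proof}

\begin{definition}[\cite{AET}]
Subcategories $\T,\F\subseteq\M$ form an \emph{$s$-torsion pair} if
$\M=\T*\F$ and $\Hom(\T,\F)=0=\Hom(\T[1],\F)$. The pair is
\emph{functorially finite} if $\T$ is functorially finite in $\M$.
\end{definition}

The decomposition $\M=\T*\F$ always makes $\T$ contravariantly finite and
$\F$ covariantly finite in $\M$. Imposing functorial finiteness on $\F$
instead, or on both classes, gives the same notion; see
Corollary~\ref{cor:smalo}.

\begin{definition}
A subcategory $\U\subseteq\D$ is \emph{intermediate} if it is closed under
extensions, summands and $[1]$, and
$\D^{\leq-m}\subseteq\U\subseteq\D^{\leq0}$.
\end{definition}

By \eqref{eq:trunc}, an intermediate subcategory $\U$ satisfies
\begin{equation}\label{eq:UT}
\HH\U\subseteq\U\cap\M\qquad\text{and}\qquad\U=\D^{\leq-m}*(\U\cap\M).
\end{equation}

\begin{proposition}\label{prop:tors}
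For an intermediate subcategory $\U$, put
$\Theta(\U)=(\U\cap\M,\ \U^\perp\cap\M)$.
\begin{enumerate}
\item[(a)] If $\U$ is functorially finite in $\D$, then $\Theta(\U)$ is a
functorially finite $s$-torsion pair.
\item[(b)] Every $s$-torsion pair $(\T,\F)$ equals $\Theta(\U)$ for a unique
intermediate $\U$, namely $\U=\D^{\leq-m}*\T$. If the pair is functorially
finite, then $\U$ is covariantly finite in $\D$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The two vanishing conditions hold because $\U[1]\subseteq\U$. For
$Y\in\M$, Lemma~\ref{lem:wak} gives a triangle $U\to Y\to F\to U[1]$ with
$U\in\U\subseteq\D^{\leq0}$ and $F\in\U^\perp\subseteq\D^{\geq-(m-1)}$. Its
cohomology sequence shows that $U,F\in\M$. If $Y\to U'$ is a left
$\U$-approximation, then $Y\to U'\to\HH U'$ is a left
$(\U\cap\M)$-approximation by \eqref{eq:adj} and \eqref{eq:UT}.

(b) Let $Y\in\M$, and take a triangle $T\to Y\to F\to T[1]$ with $T\in\T$ and
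$F\in\F$. If $Y\in{}^\perp\F$, then $F$ is a summand of $T[1]$. If
$Y\in\T^\perp$, then $T[1]$ is a summand of $F$. Since $\Hom(T[1],F)=0$, the
summand is zero in either case. Hence $\T={}^\perp\F\cap\M$ and
$\F=\T^\perp\cap\M$.

Put $\U={}^\perp\F\cap\D^{\leq0}$. It is closed under extensions and
summands, contains $\D^{\leq-m}$, and satisfies $\U\cap\M=\T$. So
$\U=\D^{\leq-m}*\T$ by \eqref{eq:trunc}. This formula and
$\Hom(\T[1],\F)=0$ give $\U[1]\subseteq\U$. The formula also gives
$\U^\perp\cap\M=\T^\perp\cap\M=\F$. Uniqueness follows from \eqref{eq:UT}.

Finally, if $\T$ is covariantly finite in $\M$, then it is covariantly finite
in $\D$, because $\M$ is. Lemmas~\ref{lem:std} and~\ref{lem:prod} now apply
to $\D^{\leq-m}*\T$.
\end{proof}

\section{Silting complexes and their torsion pairs}\label{sec:silt}

A complex $\PP\in K^b(\proj A)$ is \emph{$(m+1)$-term} if, up to isomorphism,
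its terms lie in degrees $[-m,0]$. For such a complex, put
\begin{align*}
\U(\PP)&=\{Y\in\D\mid\Hom(\PP,Y[i])=0\text{ for all }i>0\},\\
\T(\PP)&=\U(\PP)\cap\M,\\
\F(\PP)&=\{Y\in\M\mid\Hom(\PP,Y[i])=0\text{ for all }i\leq0\}.
\end{align*}
The complex is \emph{presilting} if $\PP\in\U(\PP)$, and \emph{silting} if
moreover $\thick\PP=K^b(\proj A)$, that is, $A\in\thick\PP$.

The subcategory $\U(\PP)$ contains $\D^{\leq-m}$ and is closed under
extensions, summands and $[1]$. The long exact sequence of $\Hom(\PP,-)$ also
gives the following rule.
\begin{enumerate}
\item[($\star$)] If $Z\to V\xrightarrow{f}Y\to Z[1]$ is a triangle with
$V,Y\in\U(\PP)$ and $\Hom(\PP,f)$ is surjective, then $Z\in\U(\PP)$.
\end{enumerate}
For presilting $\PP$, we may take $f$ to be a right $\add\PP$-approximation.
This gives $\U(\PP)=\add\PP*\U(\PP)[1]$, and by iteration
\begin{equation}\label{eq:iter}
\U(\PP)=\langle\PP\rangle_n*\U(\PP)[n]\qquad(n\geq1).
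\end{equation}
For this formula and the next criterion, compare \cite[Section~1]{WZ} and the
proof of \cite[Proposition~2.8]{Z}.

\begin{lemma}\label{lem:crit}
An $(m+1)$-term presilting complex $\PP$ is silting if and only if
$\U(\PP)\subseteq\D^{\leq0}$. In that case
\begin{equation}\label{eq:key}
\U(\PP)=\langle\PP\rangle_m*\D^{\leq-m},
\end{equation}
and $\U(\PP)$ is intermediate and functorially finite in $\D$.
\end{lemma}

\begin{proof}
Write $\U=\U(\PP)$. The objects $Z$ such that $\Hom(Z,\U[n])=0$ for all large
$n$ form a thick subcategory containing $\PP$. If $\PP$ is silting, it
contains $A$, so $\U[n]\subseteq\D^{\leq0}$ for some $n\geq1$. Since
$\PP\in\D^{\leq0}$, \eqref{eq:iter} gives $\U\subseteq\D^{\leq0}$.

Conversely, let $\U\subseteq\D^{\leq0}$. Then
$A[m]\in\U=\langle\PP\rangle_{m+1}*\U[m+1]$ and $\Hom(A[m],\U[m+1])=0$. So
$A[m]$ is a summand of an object of $\langle\PP\rangle_{m+1}$, and $\PP$ is
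silting. Moreover $\U[m]\subseteq\D^{\leq-m}\subseteq\U$, so \eqref{eq:iter}
with $n=m$ yields \eqref{eq:key}. Every factor of this product is
functorially finite, and Lemma~\ref{lem:prod} applies.
\end{proof}

\begin{proposition}\label{prop:silt}
The map $\PP\mapsto\U(\PP)$ is a bijection from the isoclasses of basic
$(m+1)$-term silting complexes to the intermediate subcategories that are
covariantly finite in $\D$.
\end{proposition}

\begin{proof}
The map is well defined by Lemma~\ref{lem:crit}. If $\U(\PP)=\U(\RR)$, then
$\RR\in\add\PP*\U(\RR)[1]$ by \eqref{eq:iter}. Since
$\Hom(\RR,\U(\RR)[1])=0$, we get $\RR\in\add\PP$. By symmetry, the map is
injective.

Let $\U$ be intermediate and covariantly finite, and put
$\V={}^\perp(\U[1])$. Starting from $Z_0=A\in\V$, use Lemma~\ref{lem:wak} to
choose triangles
\[
Z_i\to U_i\to Z_{i+1}\to Z_i[1],\qquad U_i\in\U,\quad Z_{i+1}\in\V
\qquad(0\leq i<m).
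\]
Each $U_i$ lies in $\V$, being an extension of objects of $\V$. From
$Z_0[m]\in\U$, induction along the triangles gives $Z_i[m-i]\in\U$ for
$0\leq i\leq m$. Therefore
\[
\PP:=U_0\oplus\cdots\oplus U_{m-1}\oplus Z_m\ \in\ \U\cap\V .
\]
For a simple module $S$ and $i>m$ we have $S[i]\in\U[1]$, so
\[
\Hom_A((\pp\PP)^{-i},S)\cong\Hom(\PP,S[i])=0 .
\]
As $\PP\in\D^{\leq0}$, it follows that $\PP$ is an $(m+1)$-term complex.
Since $\PP\in\V$, we have $\U\subseteq\U(\PP)$; in particular $\PP$ is
presilting. The triangles show that $A\in\thick\PP$, so $\PP$ is silting.
Now \eqref{eq:key} and $\PP\in\U$ give $\U(\PP)\subseteq\U$. Deleting
repeated summands of $\PP$ completes the proof.
\end{proof}

It remains to describe $\T(\PP)$ and $\F(\PP)$ explicitly.

\begin{definition}[\cite{Z}]
For $X\in\M$, the subcategory $\Fac_m(X)$ consists of those $Z_0\in\M$ for
which there are triangles
\[
Z_i\to X_i\to Z_{i-1}\to Z_i[1],\qquad X_i\in\add X,\quad Z_i\in\M
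\qquad(1\leq i\leq m).
\]
Using triangles $Z_{i-1}\to X_i\to Z_i\to Z_{i-1}[1]$ instead defines
$\Sub_m(X)$.
\end{definition}

Since $\M[m]\subseteq\D^{\leq-m}$, the definition gives
\begin{equation}\label{eq:fac}
\add X\subseteq\Fac_m(X)\subseteq\langle X\rangle_m*\D^{\leq-m}.
\end{equation}
The next statement combines \cite[Proposition~2.8]{Z} with the first half of
\cite[Theorem~2.15]{Z}. The top-degree argument in its proof comes from the
former.

\begin{proposition}\label{prop:fac}
Let $\PP$ be an $(m+1)$-term presilting complex and $X=\HH\PP$. Then
$\Fac_m(X)\subseteq\T(\PP)$, with equality if and only if $\PP$ is silting.
\end{proposition}

\begin{proof}
Write $\U=\U(\PP)$. We have $X\in\U$ by \eqref{eq:trunc}, so the inclusion
follows from \eqref{eq:fac}.

Suppose that $\PP$ is silting, and let $Y\in\T(\PP)$. Complete a right
$\add X$-approximation $f$ of $Y$ to a triangle
$Z\to X_1\xrightarrow{f}Y\to Z[1]$. By \eqref{eq:adj}, $\Hom(\PP,f)$ is
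surjective. So $Z\in\U\subseteq\D^{\leq0}$, by ($\star$) and
Lemma~\ref{lem:crit}. The triangle also gives $Z\in\D^{\geq-(m-1)}$. Thus
$Z\in\T(\PP)$, and $m$ repetitions show that $Y\in\Fac_m(X)$.

Suppose that $\PP$ is not silting. By Lemma~\ref{lem:crit}, some $U\in\U$ has
its top nonzero cohomology in a degree $s\geq1$. Put $Y=\HH(U[s])$, so that
$H^0(Y)\neq0$. By \eqref{eq:trunc}, $Y\in\U[1]$. Hence $Y\in\T(\PP)$ and
$\Hom(X,Y)\cong\Hom(\PP,Y)=0$. If $Y$ were in $\Fac_m(X)$, the first defining
triangle would make it a summand of $Z_1[1]\in\D^{\leq-1}$, which is
impossible.
\end{proof}

\begin{theorem}\label{thm:chi}
The map $\chi\colon\PP\mapsto(\T(\PP),\F(\PP))$ is a bijection from the
isoclasses of basic $(m+1)$-term silting complexes to the functorially finite
$s$-torsion pairs in $\M$. Moreover,
\[
\T(\PP)=\Fac_m(\HH\PP),\qquad\F(\PP)=\Sub_m(\HH(\nu\PP[-1])),
\]
and $\F(\PP)$ is also functorially finite in $\M$.
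\end{theorem}

\begin{proof}
Since $\U(\PP)$ contains $\PP[i]$ for all $i\geq0$, \eqref{eq:key} gives
$\U(\PP)^\perp\cap\M=\F(\PP)$. Thus $\chi(\PP)=\Theta(\U(\PP))$. This is a
functorially finite $s$-torsion pair by Lemma~\ref{lem:crit} and
Proposition~\ref{prop:tors}(a). Propositions~\ref{prop:tors}(b)
and~\ref{prop:silt} show that $\chi$ is bijective. The formula for $\T(\PP)$
is Proposition~\ref{prop:fac}.

For $\F(\PP)$, we use the duality $Y\mapsto Y^\vee=(DY)[m-1]$ from $\D$ to
$D^b(\modu A^{\mathrm{op}})$. It identifies the two extended module
categories, commutes with $\HH$, and interchanges $\Sub_m$ and $\Fac_m$. Put
$\II=\nu\PP[-1]$. Then $\II^\vee\cong\Hom_A(\PP,A)[m]$ is an $(m+1)$-term
silting complex over $A^{\mathrm{op}}$, because $\Hom_A(-,A)$ is a duality
between the bounded homotopy categories of projectives. By \eqref{eq:nak},
\[
\Hom(\II^\vee,Y^\vee[i])\cong\Hom(Y[-i],\II)\cong D\Hom(\PP,Y[1-i]).
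\]
Hence $\F(\PP)^\vee=\T(\II^\vee)$. By what we have proved, applied to
$A^{\mathrm{op}}$, this class is functorially finite and equals
$\Fac_m((\HH\II)^\vee)$. Dualizing back gives both claims about $\F(\PP)$.
\end{proof}

The following consequence is not needed for Theorem~\ref{thm:intro}.

\begin{corollary}\label{cor:smalo}
For an $s$-torsion pair $(\T,\F)$ in $\M$, the following are equivalent.
\begin{enumerate}
\item $\T$ is functorially finite in $\M$.
\item $\T=\Fac_m(X)$ for some $X\in\M$.
\item $\F$ is functorially finite in $\M$.
\item $\F=\Sub_m(Y)$ for some $Y\in\M$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:chi}, (1) implies the other conditions. Assume (2). By
\eqref{eq:fac}, the intermediate subcategory $\U=\D^{\leq-m}*\T$ equals
$\D^{\leq-m}*\langle X\rangle_m*\D^{\leq-m}$. So $\U$ is functorially finite,
and Proposition~\ref{prop:tors}(a) gives (1). Applying these implications to
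the $s$-torsion pair $(\F^\vee,\T^\vee)$ gives
(4)$\Rightarrow$(3)$\Rightarrow$(1).
\end{proof}

\section{\texorpdfstring{$\tm$}{tau}-tilting pairs}\label{sec:tau}

For $X\in\M$, put
\[
\pp_m(X)=\sigma_{\geq-m}\pp X,\qquad
\tm(X)=\sigma^{\leq0}(\nu\pp_m(X)[-1])\in\M,
\]
and
\begin{align*}
X^{\perp_{\leq0}}&=\{Y\in\M\mid\Hom(X,Y[i])=0\text{ for all }i\leq0\},\\
{}^{\perp_{\leq0}}X&=\{Y\in\M\mid\Hom(Y,X[i])=0\text{ for all }i\leq0\}.
\end{align*}

\begin{definition}[\cite{Z}]
A pair $(X,Q)$ with $X\in\M$ and $Q\in\proj A$ is \emph{positive $\tm$-rigid}
if $X\in{}^{\perp_{\leq0}}\tm(X)\cap Q^{\perp_{\leq0}}$. It is
\emph{$\tm$-tilting} if in addition
\[
{}^{\perp_{\leq0}}\tm(X)\cap Q^{\perp_{\leq0}}\subseteq\Fac_m(X).
\]
It is \emph{basic} if $X$ and $Q$ are basic.
\end{definition}

\begin{theorem}\label{thm:main}
The assignments
\begin{align*}
\psi(X,Q)&=\pp_m(X)\oplus Q[m],\\
\chi(\PP)&=\bigl(\Fac_m(\HH\PP),\ \Sub_m(\HH(\nu\PP[-1]))\bigr),\\
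\varphi(X,Q)&=\bigl(\Fac_m(X),\ X^{\perp_{\leq0}}\bigr)
\end{align*}
define bijections $\psi\colon(1)\to(3)$, $\chi\colon(3)\to(2)$ and
$\varphi\colon(1)\to(2)$ between the sets in Theorem~\ref{thm:intro}, and
$\varphi=\chi\circ\psi$.
\end{theorem}

One more lemma translates between pairs and complexes; compare
\cite[Lemma~4.8 and Proposition~4.9]{Z}.

\begin{lemma}\label{lem:dict}
The assignment $(X,Q)\mapsto\PP=\pp_m(X)\oplus Q[m]$ is a bijection from the
isoclasses of all pairs with $X\in\M$ and $Q\in\proj A$ to the isoclasses of
all $(m+1)$-term complexes. Basic pairs correspond to basic complexes, and
\[
\HH\PP\cong X,\qquad
\T(\PP)={}^{\perp_{\leq0}}\tm(X)\cap Q^{\perp_{\leq0}},\qquad
\F(\PP)=X^{\perp_{\leq0}}.
\]
\end{lemma}

\begin{proof}
The inclusion $\pp_m(X)\to\pp X$ is an isomorphism on cohomology in degrees
$>-m$, so $\HH\PP\cong X$. Thus $\PP$ determines $X$, and then also $Q$ by
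Krull--Schmidt cancellation. Conversely, let $\PP$ have terms in degrees
$[-m,0]$. Extend it to the left by a projective resolution of
$\ker d^{-m}$. The result is a projective resolution of $X=\HH\PP$, hence has
the form $\pp X\oplus C$ with $C$ contractible. Therefore
$\PP\cong\pp_m(X)\oplus\sigma_{\geq-m}C$, and $\sigma_{\geq-m}C$ is homotopy
equivalent to $Q[m]$ for some $Q\in\proj A$. The bijection respects direct
sums, so it matches the basic objects on the two sides.

Let $Y\in\M$ and $i\leq0$. Since $Y[-i]\in\D^{\leq0}$, adjunction and
\eqref{eq:nak} give
\[
\Hom(Y,\tm(X)[i])\cong\Hom(Y[-i],\nu\pp_m(X)[-1])
\cong D\Hom(\pp_m(X),Y[1-i]).
\]
So $\T(\pp_m(X))={}^{\perp_{\leq0}}\tm(X)$. Both $Y\in\T(Q[m])$ and
$Y\in Q^{\perp_{\leq0}}$ mean that $\Hom_A(Q,H^j(Y))=0$ for
$-(m-1)\leq j\leq0$. This proves the formula for $\T(\PP)$. The formula for
$\F(\PP)$ follows from \eqref{eq:adj}.
\end{proof}

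\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X,Q)$ correspond to $\PP$ under Lemma~\ref{lem:dict}. The pair is
positive $\tm$-rigid exactly when $\HH\PP\in\U(\PP)$. By \eqref{eq:trunc},
this is equivalent to $\PP\in\U(\PP)$, that is, to $\PP$ being presilting.
The remaining condition for a $\tm$-tilting pair reads
$\T(\PP)\subseteq\Fac_m(\HH\PP)$. By Proposition~\ref{prop:fac}, it holds
exactly when $\PP$ is silting. Hence $\psi$ is a bijection.

Theorem~\ref{thm:chi} shows that $\chi$ is a bijection with the stated
formula. Finally, Theorem~\ref{thm:chi} and Lemma~\ref{lem:dict} give
\[
\chi\psi(X,Q)=(\T(\PP),\F(\PP))=(\Fac_m(X),X^{\perp_{\leq0}})=\varphi(X,Q).
\qedhere
\]
\end{proof}

\end{document}
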